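\documentclass[english]{article}
\usepackage{amsmath,amssymb}
\usepackage{babel}

\begin{document}

\title{Intervals in the Hales-Jewett Theorem for Larger Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I(k,r)$ be the least $q$ such that, for large $n$, every $r$-colouring
of $[k]^{n}$ has a monochromatic line whose active coordinate set is a union
of at most $q$ intervals. It is known that $I(3,r)$ is $r$ or $r-1$, but for
$I(4,r)$ the known bounds range from linear to doubly exponential. We show
that $I(4,r)=\exp((\log r)^{\Theta(1)})$, and that
$I(k,r)\geq\exp(\Omega(k(\log r)^{2}))$ for all $k\geq4$ and $r\geq2$. This
answers a question of Conlon and Kam\v{c}ev. We also give a triply
exponential upper bound for $I(5,r)$, and show that the bound coming from
Shelah's proof is not tight for $I(4,2)$.
\end{abstract}

\section{Introduction}

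We begin with some notation. Write $[k]^{n}$ for the set of words of length
$n$ over the alphabet $[k]=\{1,\dots,k\}$. A \textit{root} is a word $w$ over
$[k]\cup\{*\}$ containing at least one star, and $w(x)$ denotes the result of
replacing every star by $x$. The words $w(1),\dots,w(k)$ form a
\textit{combinatorial line}, and the positions of the stars are its
\textit{active coordinates}. The \textit{intervals} of the line are the
maximal intervals of active coordinates. \\

\textbf{Theorem (Hales-Jewett \cite{HJ}).} Given $k$ and $r$, every
$r$-colouring of $[k]^{n}$ contains a monochromatic combinatorial line,
provided that $n$ is large enough. \\

Let $HJ(k,r)$ be the least such $n$. Let $I(k,r)$ be the least $q$ such that,
for large $n$, the line can always be chosen to have at most $q$ intervals.
Conlon and Kam\v{c}ev \cite{CK} observed that Shelah's proof \cite{Sh} gives
$I(k,r)\leq HJ(k-1,r)$, and they proved that $I(3,r)=HJ(2,r)=r$ for odd $r$.
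Leader and R\"aty \cite{LR} showed that $I(3,2)=1$, and Kam\v{c}ev and
Spiegel \cite{KS} completed the case of three letters by proving that
$I(3,r)=r-1$ for all even $r$.

Much less is known for $k\geq4$. Conlon and Kam\v{c}ev asked whether there
are $k\geq4$, $r\geq2$ and $c>1$ with $I(k,r)>cr$. They also asked for which
$k$ and $r$ we have $I(k,r)<HJ(k-1,r)$. As far as we know, the best lower
bound has remained $I(k,r)\geq I(3,r)$, and the best upper bound has remained
Shelah's. For $k=4$ the latter is doubly exponential in $r$, by a theorem of
Conlon \cite{Co} which was recently sharpened by Mouhib \cite{Mo}. For $k=5$
it is of tower type.

In this note we show that $I(k,r)$ grows faster than any polynomial in $r$ as
soon as $k\geq4$, and that $I(4,r)$ is quasipolynomial. The first step is to
identify a quantity that governs $I(k,r)$. Let $B(k,r)$ be the least $q$ such
that, for large $n$, every $r$-colouring of $[k]^{n}$ has a monochromatic
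line with at most $q$ active coordinates. Clearly $B(k,r)\leq HJ(k,r)$. If we
replace $HJ$ by $B$ in Shelah's bound, then it becomes tight up to a
polynomial change in the number of colours. \\

\textbf{Theorem 1.} For all $k\geq3$ and all $r$ we have
\[
I(k,r)\leq B(k-1,r)\leq I(k,r^{k}).
\]
If $k\geq4$ then also $I(k,r)\geq B(\lfloor k/2\rfloor,r)$. \\

A \textit{corner of side} $d\geq1$ in $\mathbb{Z}^{k-1}$ is a set
$\{v,v+de_{1},\dots,v+de_{k-1}\}$. Let $G(k,r)$ be the least $q$ such that
every $r$-colouring of $\mathbb{Z}^{k-1}$ has a monochromatic corner of side
at most $q$. Colouring words according to how often they use the letters
$1,\dots,k-1$ shows that $G(k,r)\leq B(k,r)$. The numbers $B(k,r)-1$ and
$G(k,r)-1$ are called $\kappa_{\mathrm{all}}$ and $\kappa_{\mathrm{sym}}$ in
\cite{Mo}, where the upper bounds for $k=3$ are doubly exponential and
quasipolynomial respectively. We will see that in fact $B(3,r)=G(3,r)$. This
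allows us to use the corners theorem of Jaber, Liu, Lovett, Ostuni and
Sawhney \cite{JLLOS}, and leads to our main result. \\

\textbf{Theorem 2.} There are absolute constants $\varepsilon,C>0$ such that
the following hold for all $r\geq2$.
\begin{itemize}
\item[(i)] For every $k\geq4$ we have $I(k,r)\geq r^{\lfloor k/2\rfloor-1}$
and $I(k,r)\geq\exp(\varepsilon k(\log r)^{2})$.
\item[(ii)] We have $I(4,r)\leq G(3,r)\leq I(4,r^{4})$, and
\[
\exp(\varepsilon(\log r)^{2})\leq I(4,r)\leq\exp(C(\log r)^{600}).
\]
\item[(iii)] We have $I(5,r)\leq\exp\exp\exp(Cr)$.
\end{itemize}

Part (i) answers the first question of Conlon and Kam\v{c}ev, for every
$k\geq4$ and every $c$. It also shows that with two colours one interval
never suffices for $k\geq4$, and that the number needed grows at least
exponentially with $k$. Part (ii) shows that finding the correct power of
$\log r$ for $I(4,r)$ is the same problem as finding it for corners in the
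plane.

Our last result concerns their second question. The theorem of Leader and
R\"aty says that $I(3,2)<HJ(2,2)$. Since $HJ(3,2)=4$, as proved by Hindman
and Tressler \cite{HT}, the following is its analogue for four letters. \\

\textbf{Theorem 3.} If $n$ is large enough then every 2-colouring of
$[4]^{n}$ has a monochromatic line with at most three intervals. \\

We have not been able to decide whether $I(4,2)$ is $2$ or $3$, or whether
$I(k,r)<HJ(k-1,r)$ for all $k\geq4$ and $r\geq2$. Nor do we know whether
$B(k,r)=G(k,r)$ for $k\geq4$. By Theorem 1, this would extend the comparison
with corners in Theorem 2(ii) to all alphabets.

\section{The proof of Theorem 1}

For the upper bound on $I(k,r)$ we make the colouring insensitive to the
lengths of constant runs, so that a star placed between a 1 and a 2 cannot
distinguish these two letters. For the lower bounds we read a word only at
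the places where it leaves a given set of letters. Each interval of a line is
then read at most once.

Appending a fixed letter embeds $[k]^{n}$ in $[k]^{n+1}$. So $q<I(k,r)$ if
and only if for every $n$ there is an $r$-colouring of $[k]^{n}$ in which no
line with at most $q$ intervals is monochromatic, and similarly for $B(k,r)$.
Both quantities are nondecreasing in $r$, and also in $k$, as we see by
identifying two letters.

The \textit{pattern} of a word is obtained by shrinking each constant run to
one letter. The following lemma is the Ramsey argument of Leader and R\"aty
\cite{LR}, in the general form given in \cite{KS}. \\

\textbf{Lemma 4.} If $q<I(k,r)$ then there is an $r$-colouring of all
nonempty words over $[k]$ in which the colour of a word depends only on its
pattern, and no line with at most $q$ intervals is monochromatic. \\

\textbf{Proof.} By compactness it is enough to colour the words of length at
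most $M$, for each $M$. Take $n$ large, and an $r$-colouring of $[k]^{n}$ in
which no line with at most $q$ intervals is monochromatic. A word
$w\in[k]^{n}$ is determined by its pattern and its set of breakpoints
$\{i:w_{i}\neq w_{i+1}\}$. Thus each pattern of length $t\leq M$ induces a
colouring of the $(t-1)$-subsets of $[n-1]$. By Ramsey's theorem some set
$\{a_{1}<\dots<a_{M-1}\}$ is monochromatic for each of these colourings.

Given a word of length $t\leq M$, stretch its letters over the $t$
consecutive intervals of $[n]$ ending at $a_{1},\dots,a_{t-1},n$, and give it
the colour of the result. This colour depends only on the pattern, and
stretching takes a line to a line with the same number of intervals.
\hfill$\square$ \\

Let $q<I(k,r)$, and let $c$ be given by Lemma 4. Give
$x\in\{2,\dots,k\}^{n}$ the colour
\[
c(1x_{1}2\;1x_{2}2\;\cdots\;1x_{n}2).
\]
A monochromatic line with at most $q$ active coordinates would give a root
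$w$ with at most $q$ stars, each lying between a 1 and a 2, such that
$c(w(2))=\dots=c(w(k))$. But $w(1)$ and $w(2)$ have the same pattern, so the
whole line of $w$ would be monochromatic, which is impossible. Hence
$q<B(k-1,r)$, and so $I(k,r)\leq B(k-1,r)$.

We turn to the lower bounds. For every word or root $w$ of length $n$ we put
$w_{0}=1$. Given $P\subset[k]$ and $w\in[k]^{n}$, call $i\in[n]$ an
\textit{exit} from $P$ if $w_{i-1}\in P$ and $w_{i}\notin P$. Let $E_{P}(w)$
be the word over $[k]\setminus P$ formed by the letters at the exits, in
order. For example, $E_{\{1,2\}}(1334244213)=343$. \\

\textbf{Lemma 5.} Let $w$ be a root whose line has $q$ intervals, and let $P$
be a nonempty proper subset of $[k]$.
\begin{itemize}
\item[(a)] The word $E_{P}(w(x))$ is the same for all $x\in P$.
\item[(b)] If the letter before the first star of $w$ is in $P$, then the
words $E_{P}(w(x))$ with $x\notin P$ form a combinatorial line over
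$[k]\setminus P$ with at most $q$ active coordinates.
\end{itemize}

\textbf{Proof.} The set of exits of $w(x)$ depends only on whether or not
$x\in P$. If $x\in P$ then no active coordinate is an exit, which gives (a).
If $x\notin P$ then an active coordinate can be an exit only when it is the
first of its interval, and under the hypothesis of (b) the first star is an
exit. So between $1$ and $q$ of the exits are active, while the others carry
letters that do not depend on $x$. \hfill$\square$ \\

For each $Q\subset[k]$ with $|Q|\geq2$, fix a colouring $c_{Q}$ of all words
over $Q$, with colours in $\mathbb{Z}_{r}$, in which every monochromatic line
has at least $B(|Q|,r)$ active coordinates.

First colour $w\in[k]^{n}$ by the $k$-tuple
\[
\bigl(c_{[k]\setminus\{a\}}(E_{\{a\}}(w))\bigr)_{a\in[k]}.
\]
Suppose that a line with $q$ intervals is monochromatic, and let $a$ be the
letter before its first star. By Lemma 5(b), $c_{[k]\setminus\{a\}}$ has a
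monochromatic line with at most $q$ active coordinates. Thus
$q\geq B(k-1,r)$, which proves that $I(k,r^{k})\geq B(k-1,r)$.

Now let $k\geq4$, and partition $[k]$ into sets $P$ and $Q$ of size at least
$\lfloor k/2\rfloor$. Colour $w\in[k]^{n}$ by
\[
c_{Q}(E_{P}(w))+c_{P}(E_{Q}(w))\in\mathbb{Z}_{r}.
\]
Suppose that the line of a root $w$ is monochromatic and has $q$ intervals.
By symmetry we may assume that the letter before the first star is in $P$. By
Lemma 5(a) the second summand is constant on the words $w(x)$ with $x\in Q$,
and hence so is the first. Lemma 5(b) now gives
$q\geq B(|Q|,r)\geq B(\lfloor k/2\rfloor,r)$. This proves Theorem 1.

\section{The proof of Theorem 2}

By Theorem 1 our task is to estimate $B(k,r)$. The lower bounds come from
colourings of the integers. For the upper bounds we use Ramsey's theorem a
second time, now to make one letter invisible, after which corners in the
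plane become combinatorial lines.

We start with (i). Let $n_{j}(w)$ be the number of times that the letter $j$
occurs in $w$. Following Mouhib \cite[Proposition 2]{Mo}, colour the words
over $[m+1]$ by $\sum_{j=1}^{m}\lfloor n_{j}(w)/r^{j-1}\rfloor$ modulo $r$.
If a root $w$ has $d<r^{m}$ stars then $d=r^{j-1}d'$ with $j\leq m$ and
$r\nmid d'$, and the colours of $w(j)$ and $w(m+1)$ differ by $d'$. So
$B(m+1,r)\geq r^{m}$, and Theorem 1 gives
$I(k,r)\geq r^{\lfloor k/2\rfloor-1}$.

For large $r$ we combine this with Behrend's construction \cite{Be}. Let
$r\geq16$, and put $D=\lfloor\log_{16}r\rfloor$, $b=2^{D}$ and $N=b^{D}$. For
an integer $t$, let $t_{0},\dots,t_{D-1}$ be the base $b$ digits of its
residue modulo $N$. Let $\varphi(t)$ record $\sum t_{i}^{2}$, together with
the set of $i$ for which $t_{i}<b/2$. There are at most $Db^{2}2^{D}\leq r$
possibilities, so we may regard $\varphi$ as taking values in
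$\mathbb{Z}_{r}$.

Suppose that $x+z=2y$ and $\varphi(x)=\varphi(y)=\varphi(z)$. Then
$|x_{i}+z_{i}-2y_{i}|<b$ for all $i$, so working upwards from the lowest
digit we find that $x_{i}+z_{i}=2y_{i}$ for all $i$. The three digit vectors
lie on a sphere, so they are equal. Thus the common difference of any
monochromatic three-term progression is a multiple of $N$.

Now colour the words over $[2m+1]$ by
\[
\sum_{j=1}^{m}\varphi\left(\left\lfloor
\frac{n_{2j-1}(w)+2n_{2j}(w)}{N^{j-1}}\right\rfloor\right)\in\mathbb{Z}_{r}.
\]
If a root $w$ has $d<N^{m}$ stars, write $d=N^{j-1}d'$ with $j\leq m$ and
$N\nmid d'$. On the words $w(2m+1)$, $w(2j-1)$ and $w(2j)$ the $j$th summand
takes the values $\varphi(t)$, $\varphi(t+d')$ and $\varphi(t+2d')$ for some
$t$, while the other summands are constant. So the line is not monochromatic,
and therefore
\[
B(2m+1,r)\geq2^{m\lfloor\log_{16}r\rfloor^{2}}.
\]
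By Theorem 1 we have $I(k,r)\geq B(2\lfloor(k-2)/4\rfloor+1,r)$ for $k\geq6$,
and $I(k,r)\geq B(3,\lfloor r^{1/5}\rfloor)$ for $k=4,5$. This gives the
second bound in (i) for $r\geq16^{5}$. For smaller $r$ it follows from the
first bound, provided that $\varepsilon$ is small enough. \\

\textbf{Remark.} Any lower bound for the van der Waerden number $W(m,r)$ may
be used in a similar way. Take an $r$-colouring of $W(m,r)-1$ consecutive
integers with no monochromatic $m$-term progression, extend it periodically,
and give each word over $[2m-1]$ the colour of the sum of its letters. A line
with $d$ active coordinates gives a progression with $2m-1$ terms and
difference $d$. If $(2m-2)d<W(m,r)$ then $m$ consecutive terms lie in one
period, so the line is not monochromatic. Hence
$I(4m-2,r)\geq W(m,r)/(2m-2)$. In particular the bound
$W(m,2)\geq m^{\Omega(m)}$ of the recent preprint \cite{OA} gives
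$I(k,2)\geq k^{\Omega(k)}$. \\

For the upper bounds we need two tools. The first is a use of Ramsey's
theorem that is familiar from Euclidean Ramsey theory (see for example
\cite{LRW}). \\

\textbf{Lemma 6.} There is an $r$-colouring of all words over $[k]$ in which
deleting a letter $k$ never changes the colour, and every monochromatic line
has at least $B(k,r)$ active coordinates. \\

\textbf{Proof.} Again it is enough to colour the words of length at most $M$.
Take $n$ large, and an $r$-colouring of $[k]^{n}$ in which every
monochromatic line has at least $B(k,r)$ active coordinates. Each word $u$
over $[k-1]$ of length $t\leq M$ induces a colouring of the $t$-subsets of
$[n]$: we write $u$ on the subset and $k$ elsewhere. By Ramsey's theorem some
set $T$ of size $M$ is monochromatic for each of these colourings. To colour
a word over $[k]$ of length $t\leq M$, write it on the first $t$ elements of
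$T$, write $k$ elsewhere, and take the colour of the result. By the choice of
$T$ this depends only on the sequence of letters other than $k$. Also, lines
go to lines with the same number of active coordinates. \hfill$\square$ \\

The second is \cite[Theorem 1.1]{JLLOS}. This states that there is an
absolute constant $\eta>0$ such that, if $H$ is a finite abelian group and
$A\subset H^{2}$ contains no triple $(x,y),(x+d,y),(x,y+d)$ with $d\neq0$,
then $|A|\leq|H|^{2}\exp(-\eta(\log|H|)^{1/600})$. We need $d$ to be
positive, which can be arranged by a well-known trick of Green. \\

\textbf{Lemma 7.} There is an absolute constant $C_{0}$ with the following
property. For each $0<\delta\leq1/2$ there is a positive integer
$N=N(\delta)\leq\exp(C_{0}(\log(1/\delta))^{600})$ such that every
$A\subset[N]^{2}$ of density at least $\delta$ contains a corner. \\

\textbf{Proof.} By averaging over $z\in[2N]^{2}$, some set $A'=A\cap(z-A)$
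has size at least $\delta^{2}N^{2}/4$. It has density at least
$\delta^{2}/16\geq\delta^{6}$ in $\mathbb{Z}_{2N}^{2}$. So for a suitable $N$
of the stated size it contains points $(x,y),(x',y),(x,y')$ with
$x'-x\equiv y'-y\not\equiv0$ modulo $2N$. Both differences are less than $N$
in absolute value, so they are equal. If they are positive we have a corner,
and otherwise we obtain one by applying the symmetry $v\mapsto z-v$ of $A'$.
\hfill$\square$ \\

To prove (ii), let $c$ be given by Lemma 6 with $k=3$, and give
$(a,b)\in\mathbb{N}^{2}$ the colour $c(1^{a}2^{b})$, where powers denote
repetition. If $w=1^{a}*^{d}2^{b}$ then the words $w(1)$, $w(2)$ and $w(3)$
have the colours of $(a+d,b)$, $(a,b+d)$ and $(a,b)$. So every monochromatic
corner has side at least $B(3,r)$. By compactness $\mathbb{Z}^{2}$ also has
such a colouring, and hence
\[
B(3,r)=G(3,r).
\]
Theorem 1 now gives $I(4,r)\leq G(3,r)\leq I(4,r^{4})$. Applying Lemma 7 to
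the largest colour class gives $G(3,r)\leq N(1/r)$. Together with (i), this
proves (ii).

For (iii) it is enough to bound $B(4,r)$. We use colour focusing inside dense
sets, in the manner of Graham and Solymosi \cite{GS} and Conlon \cite{Co}.
The corresponding bound for three-dimensional corners is
\cite[Corollary 1.2]{JLLOS}.

Let $c$ be given by Lemma 6 with $k=4$, and identify two words if they agree
after all 4s are deleted. Put $\delta_{0}=1$, and for $1\leq j\leq r$ put
\[
N_{j}=N\left(\frac{\delta_{j-1}}{2r}\right),\qquad
\delta_{j}=\frac{\delta_{j-1}}{2rN_{j}^{3}},\qquad
\Omega_{j}=\{1^{a}2^{b}:a,b\in[N_{j}]\}.
\]
As above, a corner in $[N_{j}]^{2}$ corresponds to a root
$\ell=1^{a}*^{d}2^{b}$ with $\ell(1),\ell(2),\ell(4)\in\Omega_{j}$. There are
at most $N_{j}^{3}$ such roots, and each has at most $N_{j}$ stars. Let
$Y_{j}=\Omega_{j+1}\times\dots\times\Omega_{r}$, so that $Y_{r}$ is a single
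point. We read the elements of $Y_{j}$ as words by concatenation.

Starting with $A_{0}=Y_{0}$, we choose for $j=1,\dots,r$ such a root
$\ell_{j}$, a colour $\gamma_{j}$, and a set $A_{j}\subset Y_{j}$ of density
at least $\delta_{j}$, so that for all $y\in A_{j}$ and $x\in\{1,2,4\}$ we
have
\begin{equation}\label{focus}
(\ell_{j}(x),y)\in A_{j-1}\quad\mbox{and}\quad
c\bigl(\ell_{1}(3)\cdots\ell_{j-1}(3)\,\ell_{j}(x)\,y\bigr)=\gamma_{j}.
\end{equation}
To do this, let $\gamma_{j}$ be the most common value of
$c(\ell_{1}(3)\cdots\ell_{j-1}(3)\,u)$ for $u\in A_{j-1}$, and let
$A'\subset A_{j-1}$ be the set on which it is taken. Then $A'$ has density at
least $\delta_{j-1}/r$ in $\Omega_{j}\times Y_{j}$. So for a proportion at
least $\delta_{j-1}/(2r)$ of the points $y\in Y_{j}$, the fibre of $A'$ over
$y$ has density at least $\delta_{j-1}/(2r)$ in $\Omega_{j}$. By Lemma 7 each
of these fibres contains a corner. One corner occurs for a set of $y$ of
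density at least $\delta_{j}$, and this gives $\ell_{j}$ and $A_{j}$.

Since $A_{r}$ is nonempty, downward induction using (\ref{focus}) shows that
for all $x_{j},\dots,x_{r}\in\{1,2,4\}$ we have
$(\ell_{j}(x_{j}),\dots,\ell_{r}(x_{r}))\in A_{j-1}$ and
\[
c\bigl(\ell_{1}(3)\cdots\ell_{j-1}(3)\,
\ell_{j}(x_{j})\cdots\ell_{r}(x_{r})\bigr)=\gamma_{j}.
\]
Put $\gamma_{r+1}=c(\ell_{1}(3)\cdots\ell_{r}(3))$. Choose $i<j\leq r+1$ with
$\gamma_{i}=\gamma_{j}$, and consider the root
\[
w=\ell_{1}(3)\cdots\ell_{i-1}(3)\;\ell_{i}\cdots\ell_{j-1}\;
\ell_{j}(1)\cdots\ell_{r}(1).
\]
The words $w(1)$, $w(2)$ and $w(4)$ have colour $\gamma_{i}$, and $w(3)$ has
colour $\gamma_{j}$. So this line is monochromatic, and
$B(4,r)\leq N_{1}+\dots+N_{r}\leq r/\delta_{r}$.

Finally, let $L_{j}=\log(2r/\delta_{j})$, and note that $L_{j}\geq\log4>1$.
For some absolute constant $K$ we have
\[
L_{j}=L_{j-1}+\log(2r)+3\log N_{j}\leq(2+3C_{0})L_{j-1}^{600}\leq L_{j-1}^{K}.
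\]
Therefore $I(5,r)\leq B(4,r)\leq\exp(L_{r})\leq\exp((\log2r)^{K^{r}})$, which
gives (iii) and finishes the proof of Theorem 2.

\section{The proof of Theorem 3}

A colouring that attains Shelah's bound has to be very rigid. We use this to
pass to a colouring of a finite abelian group, borrowing the insertions and
buffers of Kam\v{c}ev and Spiegel \cite{KS}. We then reach a contradiction by
counting pairs of points of the same colour, a method used for $HJ(4,2)$ by
Lavrov \cite{La}.

Suppose that $I(4,2)>3$, and let $c$ be given by Lemma 4 with $q=3$. For
distinct $a,b,x\in[4]$, an \textit{insertion of type} $(ab;x)$ puts the
letter $x$ between two adjacent letters which are $a$ and $b$ in either
order. We identify $(ab;x)$ with $(ba;x)$, so there are 12 types.

We first claim that making insertions of one type $(ab;x)$ at four different
places of a word does not change its colour. Indeed, filling the four places
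with letters other than $a$ gives a copy of $[3]^{4}$, and this contains a
monochromatic line because $HJ(3,2)=4$. Putting $a$ in the active places
gives the same pattern as putting $b$ there, so we obtain a monochromatic
line over $[4]$. By the choice of $c$, all four places must be active. Thus
filling all four with $x$ gives the same colour as filling all four with $b$,
and this is the colour of the original word.

Let $z\in\mathbb{Z}_{4}^{12}$, with coordinates indexed by the types. A
\textit{$z$-buffer} is a word made as follows. For each type $\tau=(ab;x)$ in
some fixed order, where $a<b$, we write eight blocks, each of which is either
$ab$ (empty) or $axb$ (full). The number of full blocks must be $z_{\tau}$
modulo 4.

For any word $u$, the colour of $u$ followed by a $z$-buffer depends only on
$u$ and $z$. To see this, note that by the claim we may fill or empty four
blocks of one type at a time. So we may reduce to $j<4$ full blocks of that
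type. We may then pass between any two sets of $j$ blocks, since they lie in
a common set of $j+4$ blocks. Call this colour $\chi(u,z)$.

Let $e(\tau)$ be the basis vector for the type $\tau$. If $u'$ comes from $u$
by an insertion of type $\tau$, then making this insertion and filling three
empty blocks of type $\tau$ shows that $\chi(u,z)=\chi(u',z+3e(\tau))$ for
all $z$. Equivalently,
\begin{equation}\label{insert}
\chi(u',z)=\chi(u,z+e(\tau)).
\end{equation}

Now fix a word $u$ in which every ordered pair of distinct letters occurs
consecutively at least twice. Let $\{a,b,x,y\}=[4]$. We can turn $ab$ into
$axyb$ by inserting $x$ and $y$ in either order. So by (\ref{insert}) the map
$z\mapsto\chi(u,z)$ defines a 2-colouring $\chi$ of the quotient $\Gamma$ of
$\mathbb{Z}_{4}^{12}$ by all the relations
\begin{equation}\label{relation}
e(ab;x)+e(xb;y)=e(ab;y)+e(ay;x).
\end{equation}
Let $s\in\{1,2\}$. Putting stars into $s$ occurrences of $ab$ in $u$, and
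appending a $z$-buffer, gives a line with $s$ intervals. It follows from
(\ref{insert}) that the points
\begin{equation}\label{triple}
z,\qquad z+s\,e(ab;x),\qquad z+s\,e(ab;y)
\end{equation}
never all have the same colour.

For $g\in\Gamma$ let $p(g)$ be the proportion of $z\in\Gamma$ with
$\chi(z)=\chi(z+g)$, so that $p(g)=p(-g)$. Let $\alpha_{s}$ be the average of
$p(s\,e(\tau))$ over the 12 types. Let $\beta_{s}$ be the average of
$p(s\,e(ab;x)-s\,e(ab;y))$ over the six pairs $\{x,y\}$, where $\{a,b\}$ is
the complementary pair. Exactly one of the three pairs of points in
(\ref{triple}) agrees in colour, so
\begin{equation}\label{three}
2\alpha_{s}+\beta_{s}=1.
\end{equation}

Next take a partition of $[4]$ into two pairs, and for $x\in[4]$ let
$f_{x}=e(ab;x)$, where $\{a,b\}$ is the part not containing $x$. Whenever
$\{a,b,x,y\}=[4]$ we have
\[
f_{x}-f_{y}=e(ab;x)-e(ab;y).
\]
This is immediate if $\{x,y\}$ is a part. Otherwise we may assume that the
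parts are $\{a,y\}$ and $\{x,b\}$, and then it is (\ref{relation}). Among the
five points $z,z+sf_{1},\dots,z+sf_{4}$, at least four pairs agree in colour.
Averaging over $z$ and over the three partitions gives
$4\alpha_{s}+6\beta_{s}\geq4$. By (\ref{three}), this means that
$\alpha_{1}\leq1/4$ and $\alpha_{2}\leq1/4$.

On the other hand, two of the points $z$, $z+e(\tau)$ and $z+2e(\tau)$ always
agree in colour, so $2\alpha_{1}+\alpha_{2}\geq1$. This contradiction proves
Theorem 3.

\begin{thebibliography}{99}

\bibitem{Be} F. A. Behrend, On sets of integers which contain no three terms
in arithmetical progression, \textit{Proc. Nat. Acad. Sci. USA} 32 (1946),
331--332.

\bibitem{Co} D. Conlon, Monochromatic combinatorial lines of length three,
arXiv:1810.09767.

\bibitem{CK} D. Conlon and N. Kam\v{c}ev, Intervals in the Hales-Jewett
theorem, arXiv:1801.08919.

\bibitem{GS} R. Graham and J. Solymosi, Monochromatic equilateral right
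triangles on the integer grid, in \textit{Topics in Discrete Mathematics},
Springer (2006), 129--132.

\bibitem{HJ} A. W. Hales and R. I. Jewett, Regularity and positional games,
\textit{Trans. Amer. Math. Soc.} 106 (1963), 222--229.

\bibitem{HT} N. Hindman and E. Tressler, The first nontrivial Hales-Jewett
number is four, \textit{Ars Combin.} 113 (2014), 385--390.

\bibitem{JLLOS} M. Jaber, Y. P. Liu, S. Lovett, A. Ostuni and M. Sawhney,
Quasipolynomial bounds for the corners theorem, arXiv:2504.07006; preliminary
version in FOCS 2025.

\bibitem{KS} N. Kam\v{c}ev and C. Spiegel, Another note on intervals in the
Hales-Jewett theorem, \textit{Electron. J. Combin.} 29(1) (2022), P1.62.

\bibitem{La} M. Lavrov, An upper bound for the Hales-Jewett number $HJ(4,2)$,
arXiv:1504.02753.

\bibitem{LR} I. Leader and E. R\"aty, A note on intervals in the Hales-Jewett
theorem, \textit{Electron. J. Combin.} 25(3) (2018), P3.15.

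\bibitem{LRW} I. Leader, P. A. Russell and M. Walters, Transitive sets in
Euclidean Ramsey theory, \textit{J. Combin. Theory Ser. A} 119 (2012),
382--396.

\bibitem{Mo} Y. Mouhib, Upper bounds and bracket ceilings for Hales-Jewett
numbers, arXiv:2612.00469, version dated 30 November 2026.

\bibitem{OA} OpenAI, Quantitative superexponential bounds for van der Waerden
numbers, preprint (2026), {\tt github.com/openai/math}.

\bibitem{Sh} S. Shelah, Primitive recursive bounds for van der Waerden
numbers, \textit{J. Amer. Math. Soc.} 1 (1988), 683--697.

\end{thebibliography}

\end{document}
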